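\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tod}{\stackrel{\mathcal{D}}{\longrightarrow}}

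\title{A short proof of the central limit theorem for geometric statistics of point processes having fast decay of correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\P$ be a stationary point process on $\R^d$ having fast decay of correlations, and let $\P_n$ be its part in a cube of volume $n$. B{\l}aszczyszyn, Yogeshwaran and Yukich proved that $\sum_{x\in\P_n}f(n^{-1/d}x)\xi(x,\P_n)$ is asymptotically normal once its variance grows like some positive power of $n$. Here $\xi$ is a local $U$-statistic or, under stronger decay of the correlations, an exponentially stabilizing score. We give a short, self-contained proof of this theorem under weaker hypotheses. The scores are grouped into unit cubes, inclusion--exclusion bounds the covariance between two distant groups of cubes, and this bound controls all cumulants. The proof needs no higher-order Palm distributions, no correlation functions of weighted measures, and no semi-cluster or Ursell expansions. The same lemmas also give the two intermediate theorems on which the original proof rests.
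\end{abstract}

\tableofcontents

\section{Introduction and main results}

Many statistics of a point pattern $\X\subset\R^d$, such as the number of triangles in a geometric graph or the length of a nearest neighbor graph, are sums of scores $\xi(x,\X)$, $x\in\X$, each determined by the points near $x$. Given a point process $\P$, put $W_n:=[-\frac12n^{1/d},\frac12n^{1/d}]^d$ and $\P_n:=\P\cap W_n$. For a bounded measurable function $f$ on $W_1$ we study
\begin{equation}\label{mu}
\mu_n^\xi(f):=\sum_{x\in\P_n}f_n(x)\,\xi(x,\P_n),\qquad f_n(x):=f(n^{-1/d}x).
\end{equation}

Gaussian limits for \eqref{mu} were obtained for Poisson input in \cite{BY} and, when $\xi\equiv1$, for determinantal, permanental and Gaussian zero processes in \cite{So,ST,NS}. B{\l}aszczyszyn, Yogeshwaran and Yukich \cite[Theorem 1.14]{BYY} proved a central limit theorem for general scores on input having fast decay of correlations. It asks only that the variance be at least of order $n^\nu$ for some $\nu>0$. Their proof has two stages. A factorial moment expansion \cite{Bl,BMS} under Palm distributions of every order shows that the correlation functions of the $\xi$-weighted measures decay fast. A decomposition of the cumulants, into semi-cluster measures or into Ursell functions, then turns this decay into cumulant bounds. The quantitative version of Fenzl \cite{Fe} and the recent extension to dependent marks \cite{BYY26} have the same two stages. Stein's method gives a different route, with rates \cite{CX,CXY}, but it needs $\nu>2/3$ and other mixing assumptions.

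We apply the cumulant method one level higher, to the sums of scores over unit cubes. A cumulant of order $k$ involves only $k$ cubes at a time. It is therefore enough to know that $\P$ is nearly independent on two \emph{small} distant sets, and this follows from inclusion--exclusion, as in Poinas \cite{Po}. The resulting bound deteriorates at least exponentially with the volume of the sets. This does no harm, because at separation $s$ we need only neighborhoods of radius $s^\delta$, with $\delta$ small.

This approach has three advantages. (i) The cube sums are ordinary random variables on one probability space, so Palm distributions and weighted correlation functions do not appear. (ii) Repeated points are absorbed in the cube sums, so diagonals need no attention and the cumulant bound takes one paragraph. (iii) Inclusion--exclusion is applied only to polynomials and to bounded functions of finite sets, so no expansion theorem has to be verified and no growth condition on $\xi$ is needed.

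The whole proof of the central limit theorem consists of Lemma \ref{lem:mom}, Section \ref{sec:decay}, Section \ref{sec:cum} and the classical Lemma \ref{lem:marc}. We first recall the setting of \cite{BYY}.

\subsection{Admissible point processes having fast decay of correlations}

A bounded function $\psi\ge0$ on $[0,\infty)$ is \emph{fast decreasing} if $s^m\psi(s)\to0$ as $s\to\infty$, for every $m$. Replacing $\psi(s)$ by $\sup_{u\ge s}\psi(u)$, we take such functions to be non-increasing. We write $O(s^{-\infty})$ for a quantity whose modulus is bounded by a fast decreasing function of $s$. That function, and the constants denoted by $C$, may depend on $\P$, $\xi$, $f$ and the order of the moment or cumulant at hand. They never depend on $n$ or on the positions of points and cubes.

A simple point process $\P$ on $\R^d$ is \emph{admissible} if it is stationary, has intensity $\lambda\in(0,\infty)$, and has locally integrable correlation functions $\rho^{(k)}$ of all orders. Thus
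\begin{equation}\label{corr}
\E\sum_{\x\in\P^{(k)}}g(\x)=\int g(\x)\rho^{(k)}(\x)\,\md\x
\end{equation}
for measurable $g\ge0$, where $\P^{(k)}$ is the set of $k$-tuples of distinct points of $\P$. In particular, the number $\P(A)$ of points in a bounded set $A$ has all moments. We usually omit the superscript of $\rho$, and put $\rho^{(0)}:=1$.

An admissible process has \emph{fast decay of correlations} if there are a fast decreasing $\phi\le1$ and constants $c_k>0$, $C_k<\infty$ such that, for all $p,q\ge1$,
\begin{equation}\label{decay}
|\rho(\x,\y)-\rho(\x)\rho(\y)|\le C_{p+q}\,\phi(c_{p+q}s),\qquad \x\in(\R^d)^p,\ \y\in(\R^d)^q,
\end{equation}
where $s:=\min_{i,j}|x_i-y_j|$. We may take $C_k$ non-decreasing, with $C_0=1$. Then $\rho^{(k)}\le\lambda\sup\rho^{(k-1)}+C_k$, and induction gives
\begin{equation}\label{rhobd}
\rho^{(k)}\le kC_k\kappa^k\le C_k(2\kappa)^k,\qquad \kappa:=\max(\lambda,1).
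\end{equation}
The decay is \emph{exponential} if, for some $a\in[0,1)$ and $b>0$,\footnote{In \cite{BYY} the decay of $\phi$, and of $\varphi$ below, is written with a lower limit of $s^{-b}\log\phi(s)$. It is used there as the upper bound stated here; see \cite[Section 3.2]{BYY}. It is also stated as an upper bound in \cite{Fe}.}
\begin{equation}\label{expdecay}
c_k\equiv1,\qquad C_k=O(k^{ak}),\qquad \phi(s)\le C\exp(-s^b/C).
\end{equation}

\subsection{Admissible score functions}

A score is a measurable, translation invariant real function $\xi(x,\X)$ of a point $x$ and a locally finite set $\X$, equal to zero if $x\notin\X$. It is a \emph{local $U$-statistic} if
\begin{equation}\label{Ustat}
\xi(x,\X)=\frac1\ell\sum_{Y\subset\X:\ x\in Y,\ |Y|=\ell}h(Y)
\end{equation}
for some $\ell\in\N$ and some bounded $h$ that vanishes on sets of diameter larger than a constant $r$.

Let $B_t(x)$ be the closed ball of radius $t$ about $x$. The \emph{radius of stabilization} $R(x,\X)$ is the least $t\in\N$ such that $\xi(x,\X\cap B_t(x))$ is unchanged when any locally finite set of points is added outside $B_t(x)$. Hence
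\begin{equation}\label{radius}
R(x,\X)\le t\quad\Longrightarrow\quad\xi(x,\X)=\xi(x,\X\cap B_t(x)).
\end{equation}

The hypotheses of \cite{BYY} use the Palm distributions $\Prob_\x$, which are defined by the Campbell formula
\[
\E\sum_{\x\in\P^{(l)}}g(\x,\P)=\int\E_\x[g(\x,\P)]\,\rho(\x)\,\md\x .
\]
Statements about $\Prob_\x$ are meant for almost every $\x$. Put $W_\infty:=\R^d$. The score is \emph{stabilizing} if there are constants $a_l>0$ and a function $\varphi(t)\downarrow0$ such that
\begin{equation}\label{stab}
\sup_{n\le\infty}\ \sup_{\x\in W_n^l}\Prob_\x\big(R(x_1,\P_n)>t\big)\le\varphi(a_lt),\qquad l\in\N.
\end{equation}
It is \emph{exponentially stabilizing} if also $\varphi(t)\le C\exp(-t^c/C)$ for some $c>0$. The \emph{$p$-moment condition} is
\begin{equation}\label{mom}
\sup_{n\le\infty}\ \max_{1\le l\le p}\ \sup_{\x\in W_n^l}\E_\x|\xi(x_1,\P_n)|^p<\infty.
\end{equation}

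Two classes of pairs $(\xi,\P)$ are treated in \cite{BYY}.
\begin{itemize}
\item[(A1)] $\P$ has fast decay of correlations and $\xi$ is a local $U$-statistic.
\item[(A2)] $\P$ has exponential decay of correlations, $\xi$ is exponentially stabilizing, and $\xi$ satisfies the power growth condition $|\xi(x,\X\cap B_t(x))|\le(\hat c\max(t,1))^{|\X\cap B_t(x)|}$ for some $\hat c\ge1$.
\end{itemize}
We replace (A2) by a class defined without Palm distributions. Let $Q_z:=z+[0,1)^d$ for $z\in\Z^d$.
\begin{itemize}
\item[(B2)] $\P$ has exponential decay of correlations, and
\begin{gather}
\sup_{n,z}\ \E\sum_{x\in\P_n\cap Q_z}|\xi(x,\P_n)|^p<\infty\quad\text{for all }p\ge1,\label{M}\\
\sup_{n,z}\ \E\sum_{x\in\P_n\cap Q_z}\one\big[\xi(x,\P_n)\ne\xi(x,\P_n\cap B_t(x))\big]=O(t^{-\infty}).\label{S}
\end{gather}
\end{itemize}
By the Campbell formula with $l=1$, condition \eqref{mom} for all $p$ implies \eqref{M}. In the same way, exponential stabilization and \eqref{radius} imply \eqref{S}. So \emph{every pair of class (A2) that satisfies \eqref{mom} for all $p$ is of class (B2)}.

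\subsection{Fast decay of correlations of the cube sums}

Write $\mu_n^\xi(f)=\sum_{z\in\Z^d}X_z$, where the \emph{cube sums} are
\[
X_z:=\sum_{x\in\P_n\cap Q_z}f_n(x)\,\xi(x,\P_n).
\]
Given $z_1,\dots,z_k\in\Z^d$, not necessarily distinct, and $I\subset\{1,\dots,k\}$, put $X_I:=\prod_{i\in I}X_{z_i}$. The following result is the main step.

\begin{theorem}\label{thm:cube}
Let $(\xi,\P)$ be of class (A1) or (B2). Then
\begin{equation}\label{Xmom}
\sup_{n,z}\|X_z\|_p<\infty\quad\text{for all }p\ge1.
\end{equation}
Moreover, for every $k\ge2$ and every partition of $\{1,\dots,k\}$ into non-empty sets $I$ and $J$,
\begin{equation}\label{Xcov}
\Cov(X_I,X_J)=O(s^{-\infty}),\qquad s:=\min_{i\in I,\,j\in J}|z_i-z_j|_\infty .
\end{equation}
\end{theorem}

\subsection{Main results}

Let $N$ be a standard normal variable, and let $S_k(Y)$ denote the $k$th cumulant of $Y$.

\begin{theorem}\label{thm:main}
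Let $(\xi,\P)$ be of class (A1) or (B2), and let $f$ be bounded and measurable on $W_1$. Then $S_k(\mu_n^\xi(f))=O(n)$ for every $k$. If
\begin{equation}\label{vlb}
\liminf_{n\to\infty}n^{-\nu}\Var\mu_n^\xi(f)>0\quad\text{for some }\nu>0,
\end{equation}
then, as $n\to\infty$,
\begin{equation}\label{clt}
\frac{\mu_n^\xi(f)-\E\mu_n^\xi(f)}{\sqrt{\Var\mu_n^\xi(f)}}\tod N.
\end{equation}
In particular, \eqref{vlb} implies \eqref{clt} for every pair of class (A1) or (A2) that satisfies \eqref{mom} for all $p$.
\end{theorem}

The last sentence is Theorem 1.14 of \cite{BYY}. There it is deduced from two theorems about the functions
\[
m^{(k_1,\dots,k_p)}(\x;n):=\rho(\x)\,\E_\x\prod_{i=1}^p\xi(x_i,\P_n)^{k_i}.
\]
The $\xi$-weighted measures are said to have fast decay of correlations if there are a fast decreasing $\tilde\phi\le1$ and constants $\tilde c_K>0$, $\tilde C_K<\infty$ such that
\begin{equation}\label{wdecay}
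\big|m^{(k_1,\dots,k_{p+q})}(\x,\y;n)-m^{(k_1,\dots,k_p)}(\x;n)\,m^{(k_{p+1},\dots,k_{p+q})}(\y;n)\big|\le\tilde C_K\tilde\phi(\tilde c_Ks)
\end{equation}
for all $n\le\infty$ and all positive integers $p,q,k_i$. Here $K:=\sum_ik_i$, and $s$ is as in \eqref{decay}. We do not need those two theorems, but they follow from the same lemmas.

\begin{theorem}[{\cite[Theorems 1.11 and 1.13]{BYY}}]\label{thm:two}
Let $\P$ be admissible, and let \eqref{mom} hold for all $p$.
\begin{enumerate}
\item[(i)] If $(\xi,\P)$ is of class (A1) or (A2), then \eqref{wdecay} holds.
\item[(ii)] If \eqref{wdecay} holds, then \eqref{vlb} implies \eqref{clt}.
\end{enumerate}
\end{theorem}

\paragraph{Remarks}
\begin{enumerate}
\item[(i)] \emph{Hypotheses.} Compared with \cite{BYY}, Theorem \ref{thm:main} needs no moment condition in class (A1). In class (B2) it needs no power growth condition, it allows superpolynomial in place of exponential stabilization, and its conditions involve one point at a time. Power growth was already removed in \cite{BYY26}, which also allows superpolynomial localization. One-point conditions such as \eqref{M} and \eqref{S} are used in \cite{CX,CXY}.

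\item[(ii)] \emph{Mixing.} For bounded functions, Lemma \ref{lem:cov} is a form of the $\beta$-mixing inequality of Poinas \cite{Po}, and we follow his proof. The identity behind it is the finite-volume case of the expansion in \cite{Bl,BMS}. Poinas notes that his inequality does not reach sets of infinite volume, which most limit theorems under $\beta$-mixing require. The point of the present paper is that small sets suffice for the full theorem of \cite{BYY}.

\item[(iii)] \emph{Other borrowed ideas.} Localizing at a small power of the separation is taken from \cite{BYY}. The truncation in Section \ref{sec:decay} is the usual one for covariance inequalities under mixing \cite{Da}. Bounding a joint cumulant by cutting its arguments at a large gap is classical; see \cite{Ma,BY,NS} and, for a general version, \cite{BG}. Lemma \ref{lem:marc} is due to Janson \cite{Ja} and rests on a theorem of Marcinkiewicz \cite{Mar}. It is also the last step in \cite{BYY}.

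\item[(iv)] \emph{Expectation and variance.} The asymptotics of \cite[Theorem 1.12]{BYY} are not needed for \eqref{clt}. They follow quickly once \eqref{wdecay} is known, and we include the argument in the Appendix. We do not discuss the surface-order asymptotics of \cite[Theorem 1.15]{BYY}, nor rates of convergence.
\end{enumerate}

\section{Examples and applications}

\subsection{Moments of the cube sums}

\begin{lemma}\label{lem:mom}
Let $\P$ be admissible. Then \eqref{M} implies \eqref{Xmom}. Every local $U$-statistic satisfies \eqref{M}.
\end{lemma}

\begin{proof}
We have
\[
|X_z|^p\le\|f\|_\infty^p\,\P(Q_z)^p\Big(\sum_{x\in\P_n\cap Q_z}|\xi(x,\P_n)|^{2p}\Big)^{1/2}.
\]
The first claim follows from the Cauchy--Schwarz inequality, since $\P(Q_z)$ has all moments and its law does not depend on $z$. For a score \eqref{Ustat}, the sum in \eqref{M} is at most $\|h\|_\infty^p\,\P(z+[-r,1+r]^d)^{(\ell-1)p+1}$, whose mean is finite and does not depend on $z$.
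\end{proof}

\subsection{Examples of admissible pairs}

These examples are not used in the proofs. Permanental processes with a fast decreasing kernel have fast decay of correlations \cite[Section 2.2]{BYY}, as does the zero set of the Gaussian entire function \cite{NS}. For them, Theorem \ref{thm:main} covers clique counts and total edge lengths of geometric graphs, and only \eqref{vlb} is left to check. Determinantal processes whose kernel decays like a stretched exponential, such as the Ginibre process, satisfy \eqref{expdecay}. For them the theorem also covers the stabilizing scores of \cite[Section 2.3]{BYY}, among them the length of the $k$-nearest neighbors graph.

\section{Proof of the fast decay of correlations of the cube sums}\label{sec:decay}

\subsection{Inclusion--exclusion}

Every function $F$ of finite sets can be written as
\begin{equation}\label{mobius}
F(\X)=\sum_{Y\subset\X}g(Y),\qquad g(Y):=\sum_{Y'\subset Y}(-1)^{|Y\setminus Y'|}F(Y').
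\end{equation}
Call the numbers $g(Y)$ the \emph{coefficients} of $F$. Say that $F$ has \emph{degree} at most $D\le\infty$ if $g(Y)=0$ whenever $|Y|>D$. If $|F|\le L$, then $|g(Y)|\le L2^{|Y|}$.

We need one numerical estimate. Under \eqref{expdecay}, for each fixed integer $K\ge0$,
\begin{equation}\label{series}
\sum_{m\ge0}C_{m+K}\frac{v^m}{m!}\le C\exp\big(Cv^{1/(1-a)}\big),\qquad v\ge0.
\end{equation}
Indeed, $C_{m+K}\le C^{m+1}(m!)^a$, because $k^k\le e^kk!$ and $(m+K)!\le2^{m+K}m!\,K!$. The inequality $u^m/m!\le e^u$ with $u=(2w)^{1/(1-a)}$ gives $w^m/(m!)^{1-a}\le2^{-m}e^u$. Take $w=Cv$ and sum over $m$.

\begin{lemma}\label{lem:cov}
Let $\P$ have fast decay of correlations. Let $A,A'$ be bounded Borel sets at distance at least $s>0$, with $\Vol(A\cup A')\le v$. Let $F,F'$ be measurable functions of finite subsets of $A,A'$, of degree at most $D$, whose coefficients satisfy $|g(Y)|,|g'(Y)|\le L2^{|Y|}$. If $D=\infty$, assume \eqref{expdecay}. Then
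\begin{equation}\label{covbd}
\big|\Cov\big(F(\P\cap A),F'(\P\cap A')\big)\big|\le L^2\sum_{m=2}^{2D}C_m\,\phi(c_ms)\frac{(2v)^m}{m!}.
\end{equation}
\end{lemma}

\begin{proof}
Since $A$ and $A'$ are disjoint, \eqref{mobius} and \eqref{corr} give
\begin{equation}\label{expand}
\E\big[F(\P\cap A)F'(\P\cap A')\big]=\sum_{j,l\ge0}\frac1{j!\,l!}\int_{A^j\times(A')^l}g(\bu)g'(\bw)\,\rho(\bu,\bw)\,\md\bu\,\md\bw.
\end{equation}
The series is finite if $D<\infty$, and otherwise converges absolutely by \eqref{rhobd} and \eqref{series}. Expand the two means in the same way and multiply. The product is the right side of \eqref{expand} with $\rho(\bu)\rho(\bw)$ in place of $\rho(\bu,\bw)$. Subtract, noting that the terms with $j=0$ or $l=0$ cancel. Now apply \eqref{decay}, together with
\[
\sum_{j+l=m}\frac{\Vol(A)^j\Vol(A')^l}{j!\,l!}\le\frac{v^m}{m!}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:cube}}\label{sec:cubeproof}

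Lemma \ref{lem:mom} gives \eqref{Xmom}. Put $U:=X_I$ and $V:=X_J$. By H\"older's inequality each moment of $U$ and $V$ is uniformly bounded, so in proving \eqref{Xcov} we may assume that $s$ is large. For a radius $t\in[1,s/8]$ to be chosen, let
\[
A:=\bigcup_{i\in I}\big(z_i+[-2t,2t]^d\big),\qquad A':=\bigcup_{j\in J}\big(z_j+[-2t,2t]^d\big).
\]
These sets are at distance at least $s/2$ and have total volume at most $k(4t)^d$. Also $B_t(x)\subset A$ whenever $x\in Q_{z_i}$ with $i\in I$, and likewise for $A'$.

\paragraph{Class (A1).} Take $t:=\max(r,1)$. For $i\in I$ we have $X_{z_i}=\sum_{Y\subset\P\cap A}g_i(Y)$, where
\[
g_i(Y):=\frac{h(Y)}{\ell}\sum_{x\in Y\cap Q_{z_i}}f_n(x)\qquad\text{if }|Y|=\ell\text{ and }Y\subset W_n,
\]
and $g_i(Y):=0$ otherwise. So $U$ is a function of $\P\cap A$ with coefficients
\begin{equation}\label{product}
g(Y)=\sum_{(Y_i)_{i\in I}:\ \bigcup_iY_i=Y}\ \prod_{i\in I}g_i(Y_i).
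\end{equation}
These vanish for $|Y|>k\ell$ and are uniformly bounded. The same holds for $V$ and $A'$. Apply Lemma \ref{lem:cov} with separation $s/2$. Since $D$, $L$ and $v$ are constants, the bound is a finite sum of fast decreasing functions of $s$.

\paragraph{Class (B2).} Take $t:=s^\delta$, where $\delta\in(0,1)$ and $\delta d/(1-a)<b$. Let $U_t$ be obtained from $U$ by replacing each score $\xi(x,\P_n)$ by $\xi(x,\P_n\cap B_t(x))$, and put
\[
\bar U:=U_t\,\one[|U_t|\le s].
\]
Define $\bar V$ in the same way. Then $\bar U$ and $\bar V$ are functions of $\P\cap A$ and $\P\cap A'$, and both are bounded by $s$. Lemma \ref{lem:cov} with $L=s$, followed by \eqref{series}, gives
\begin{equation}\label{barcov}
|\Cov(\bar U,\bar V)|\le Cs^2\phi(s/2)\exp\big(Cs^{\delta d/(1-a)}\big)=O(s^{-\infty}),
\end{equation}
by \eqref{expdecay} and the choice of $\delta$.

By \eqref{S} and Markov's inequality,
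\[
\Prob(U\ne\bar U)\le\Prob(U\ne U_t)+\Prob(|U|>s)=O(s^{-\infty}).
\]
Therefore
\begin{equation}\label{approx}
\|U-\bar U\|_2\le(\|U\|_4+s)\,\Prob(U\ne\bar U)^{1/4}=O(s^{-\infty}),
\end{equation}
and similarly for $V$. Finally,
\[
|\Cov(U,V)-\Cov(\bar U,\bar V)|\le\|U-\bar U\|_2\|V\|_2+s\|V-\bar V\|_2=O(s^{-\infty}).
\]
With \eqref{barcov}, this proves \eqref{Xcov}.\qed

\section{Proof of main results}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:cum}

The joint cumulant of random variables $Y_1,\dots,Y_k$ is
\begin{equation}\label{jointcum}
S(Y_1,\dots,Y_k):=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{T\in\pi}\E\prod_{i\in T}Y_i,
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,k\}$. It is multilinear, and $S_k(Y)=S(Y,\dots,Y)$. It vanishes when the variables split into two non-empty independent families, since the logarithm of their joint characteristic function then splits into a sum.

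Theorem \ref{thm:main} follows from Theorem \ref{thm:cube} and the next lemma.

\begin{lemma}\label{lem:cum}
If the cube sums satisfy \eqref{Xmom} and \eqref{Xcov}, then $S_k(\mu_n^\xi(f))=O(n)$ for every $k$, and \eqref{vlb} implies \eqref{clt}.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_k$ have diameter $\Delta$ in the norm $|\cdot|_\infty$. We claim that
\begin{equation}\label{cumdecay}
S(X_{z_1},\dots,X_{z_k})=O(\Delta^{-\infty}).
\end{equation}
For $\Delta=0$ this follows from \eqref{Xmom}. Otherwise some coordinate of the $z_i$ has range $\Delta$, so two of its consecutive values differ by at least $\Delta/k$. This gap splits $\{1,\dots,k\}$ into non-empty sets $I$ and $J$ with separation at least $\Delta/k$. Replace the family $(X_{z_j})_{j\in J}$ by an independent copy of it. The joint cumulant becomes zero. Each mixed moment $\E X_T$ becomes $\E X_{T\cap I}\,\E X_{T\cap J}$, which by \eqref{Xcov} is a change of $O(\Delta^{-\infty})$. Since \eqref{jointcum} is a fixed polynomial in these moments, and they are uniformly bounded, \eqref{cumdecay} follows.

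Only $O(n)$ cubes meet $W_n$. For a given $z_1$, at most $(2\Delta+1)^{d(k-1)}$ tuples have diameter $\Delta$. By multilinearity,
\[
|S_k(\mu_n^\xi(f))|\le Cn\sum_{\Delta\ge0}(2\Delta+1)^{d(k-1)}\,O(\Delta^{-\infty})=O(n).
\]
Under \eqref{vlb}, the variable in \eqref{clt} therefore has $k$th cumulant $O(n^{1-\nu k/2})$ for $k\ge2$. This tends to zero for all $k>2/\nu$, and Lemma \ref{lem:marc} gives \eqref{clt}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:two}(i)}

We repeat Section \ref{sec:decay} with finitely many points held fixed. Let $\x\in W_n^p$ and $\y\in W_n^q$ be at distance $s$; if a point lies outside $W_n$, both terms in \eqref{wdecay} vanish. Put
\[
U:=\prod_{i\le p}\xi(x_i,\P_n)^{k_i},\qquad V:=\prod_{j\le q}\xi(y_j,\P_n)^{k_{p+j}}.
\]
We must bound
\[
\Lambda(U,V):=\rho(\x,\y)\,\E_{\x,\y}[UV]-\rho(\x)\,\E_\x[U]\cdot\rho(\y)\,\E_\y[V].
\]
By \eqref{mom}, each moment of $U$ under $\Prob_\x$ and $\Prob_{\x,\y}$ is uniformly bounded, and likewise for $V$. In view of \eqref{rhobd}, we may assume that $s$ is large. For $t\le s/4$ let $A:=\bigcup_iB_t(x_i)$ and $A':=\bigcup_jB_t(y_j)$. These sets are at distance at least $s/2$ and have total volume at most $v:=K(2t)^d$.

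The Campbell formula shows that, under the finite measure $\rho(\x)\Prob_\x$, the process $\P\setminus\x$ has correlation functions $\rho(\x,\cdot)$. Let $F,F'$ be as in Lemma \ref{lem:cov}, now evaluated at $(\P\cap A)\setminus\x$ and $(\P\cap A')\setminus\y$. The two terms of $\Lambda(F,F')$ are given by the series \eqref{expand}, with $\rho(\bu,\bw)$ replaced by $\rho(\x,\bu,\y,\bw)$ and by $\rho(\x,\bu)\rho(\y,\bw)$ respectively. Both series converge absolutely as before. The points of $(\x,\bu)$ lie in $A$ and those of $(\y,\bw)$ lie in $A'$, so \eqref{decay} gives
\begin{equation}\label{palmcov}
|\Lambda(F,F')|\le L^2\sum_{m=0}^{2D}C_{m+p+q}\,\phi(c_{m+p+q}s/2)\frac{(2v)^m}{m!}.
\end{equation}

In class (A1) take $t:=r$. By \eqref{Ustat}, $\xi(x_i,\P_n)$ is a function of $(\P\cap A)\setminus\x$ of degree less than $\ell$, with coefficients bounded by $2^p\|h\|_\infty$. As at \eqref{product}, $U$ and $V$ have bounded degree and bounded coefficients. So \eqref{palmcov} gives $\Lambda(U,V)=O(s^{-\infty})$.

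In class (A2) take $t:=s^\delta$ and define $\bar U,\bar V$ as in Section \ref{sec:cubeproof}. By \eqref{palmcov} and \eqref{series}, $\Lambda(\bar U,\bar V)$ obeys the bound \eqref{barcov}. The proof of \eqref{approx}, with \eqref{stab} and \eqref{radius} in place of \eqref{S}, applies to $U$ under $\Prob_\x$ and $\Prob_{\x,\y}$, and to $V$ under $\Prob_\y$ and $\Prob_{\x,\y}$. By the Cauchy--Schwarz inequality and \eqref{rhobd}, $\Lambda(U,V)-\Lambda(\bar U,\bar V)=O(s^{-\infty})$.

Thus, for each $K$, the left side of \eqref{wdecay} is bounded by a fast decreasing function $\psi_K(s)$. Choose $\varepsilon_K>0$ with $\varepsilon_K(1+s)^K\psi_K(s)\le2^{-K}$ for all $s$. Then $\tilde\phi:=\sum_K\varepsilon_K\psi_K$ is fast decreasing and at most $1$, and \eqref{wdecay} holds with $\tilde C_K=1/\varepsilon_K$ and $\tilde c_K=1$.\qed

\subsection{Proof of Theorem \ref{thm:two}(ii)}

By Lemmas \ref{lem:mom} and \ref{lem:cum}, it suffices to prove \eqref{Xcov} for $s\ge2$. Expand the product $X_T$, group equal points, and apply the Campbell formula. This gives
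\[
\E X_T=\sum_\pi\int m^{(|\beta|:\,\beta\in\pi)}\big((x_\beta)_{\beta\in\pi};n\big)\prod_{\beta\in\pi}\Big(\prod_{i\in\beta}\big(f_n\one_{Q_{z_i}\cap W_n}\big)(x_\beta)\Big)\md x_\beta,
\]
where $\pi$ runs over the partitions of $T$. When $T=I\cup J$, a partition with a block meeting both $I$ and $J$ contributes zero. Every other partition is the union of a partition of $I$ and a partition of $J$, so its term is matched by exactly one term of $\E X_I\,\E X_J$. Each $x_\beta$ ranges over a subset of a unit cube, and the two groups of points are at distance at least $s-1$. By \eqref{wdecay}, matched terms differ by at most $\|f\|_\infty^k\tilde C_k\tilde\phi(\tilde c_k(s-1))$. The number of terms depends only on $k$, so \eqref{Xcov} holds.\qed

\section{Appendix}

\subsection{Cumulants of high order}

The next lemma is a special case of \cite[Theorem 1]{Ja}. We include a proof, with the argument for the theorem of Marcinkiewicz \cite{Mar} built in.

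\begin{lemma}\label{lem:marc}
Let $Y_n$ have mean $0$, variance $1$ and all moments finite. Suppose that for some $m\ge2$ we have $S_k(Y_n)\to0$ for every $k>m$. Then $Y_n\tod N$.
\end{lemma}

\begin{proof}
Put $\tau_n:=\max_{2\le k\le m}|S_k(Y_n)|^{1/k}\ge1$. Every subsequence has a further subsequence along which $Y_n/\tau_n$ converges in law to some $Y$ and $S_k(Y_n/\tau_n)\to b_k$ for all $k$. Here $b_k=0$ for $k>m$, and $\max_k|b_k|=1$. Each moment of $Y_n/\tau_n$ is bounded, so $Y$ has cumulants $b_k$.

Let $G(w):=\sum_{k=2}^mb_kw^k/k!$. The series $\sum_k\E[Y^k]w^k/k!$ is the Taylor series of the entire function $e^{G(w)}$. Hence $\E\cosh(uY)<\infty$ for all real $u$, and $\E e^{wY}=e^{G(w)}$ for all complex $w$. From $|\E e^{wY}|\le\E e^{Y\operatorname{Re}w}$ we get $\operatorname{Re}G(w)\le G(\operatorname{Re}w)$.

Suppose that $G$ has degree $j\ge3$. Taking $w=ue^{i\theta}$ and letting $u\to\infty$ gives $b_j\cos j\theta\le b_j\cos^j\theta$. Choose $\theta=2\pi/j$ if $b_j>0$ and $\theta=\pi/j$ if $b_j<0$. Then $|b_j|\le|b_j||\cos\theta|^j<|b_j|$, which is impossible. So $G(w)=w^2/2$. Thus $Y$ is standard normal and $\tau_n^{-2}\to b_2=1$, so that $Y_n\tod N$ along the subsequence.
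\end{proof}

\subsection{Expectation and variance asymptotics}

The argument here is that of \cite[Section 4.1]{BYY}, shortened. Put
\begin{gather*}
\Gamma_n(x,y):=m^{(1,1)}(x,y;n)-m^{(1)}(x;n)\,m^{(1)}(y;n),\\
\sigma^2(\xi):=m^{(2)}(0;\infty)+\int_{\R^d}\Gamma_\infty(0,y)\,\md y.
\end{gather*}

\begin{proposition}[{\cite[Theorem 1.12]{BYY}}]
Let $\P$ be admissible and let $\xi$ be stabilizing.
\begin{enumerate}
\item[(i)] If \eqref{mom} holds for some $p>1$, then $n^{-1}\E\mu_n^\xi(f)\to m^{(1)}(0;\infty)\int_{W_1}f$. The error is $O(n^{-1/d})$ if $\xi$ is exponentially stabilizing.
\item[(ii)] If \eqref{mom} holds for some $p>2$, $\rho^{(2)}$ is bounded, and $\Gamma_n(x,y)=O(|x-y|^{-\infty})$ uniformly in $n\le\infty$, then $n^{-1}\Var\mu_n^\xi(f)\to\sigma^2(\xi)\int_{W_1}f^2$. The limiting covariances follow by polarization.
\end{enumerate}
\end{proposition}

\begin{proof}
If $R(x_1,\P)\le\dist(x_1,\partial W_n)$, then $\xi(x_1,\P_n)=\xi(x_1,\P)$. So for $\x\in W_n^l$, $l\le p$ and $1\le p'<p$, H\"older's inequality gives
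\begin{equation}\label{boundary}
\big(\E_\x|\xi(x_1,\P_n)-\xi(x_1,\P)|^{p'}\big)^{1/p'}\le C\varphi\big(a_l\dist(x_1,\partial W_n)\big)^{1/p'-1/p}.
\end{equation}
For $l=p'=1$, the integral of the right side over $W_n$ is $o(n)$, and it is $O(n^{1-1/d})$ under exponential stabilization. The Campbell formula and stationarity now give (i).

For (ii), extend $f$ by zero and write $u_n:=n^{1/d}u$. By the Campbell formula,
\[
\frac{\Var\mu_n^\xi(f)}n=\int_{W_1}f(u)^2m^{(2)}(u_n;n)\,\md u+\int_{\R^d}\int_{W_1}f(u)f(u+n^{-1/d}y)\,\Gamma_n(u_n,u_n+y)\,\md u\,\md y.
\]
By \eqref{boundary} with $p'=2$ and stationarity, for almost all $u$ and $y$ the factors $m^{(2)}(u_n;n)$ and $\Gamma_n(u_n,u_n+y)$ converge boundedly to $m^{(2)}(0;\infty)$ and $\Gamma_\infty(0,y)$. Translation is continuous in $L^1$, so the inner integral tends to $\Gamma_\infty(0,y)\int_{W_1}f^2$. It is also $O(|y|^{-\infty})$ uniformly in $n$, and dominated convergence completes the proof.
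\end{proof}

\end{document}
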